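\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{exem}{Example}
\newtheorem{defi}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\per}{per}

\title{Chevalley formulas for all weights and their cancellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass{19L47, 14M15}

\begin{abstract}
We give a formula for the product of a Schubert class by an arbitrary line bundle in the equivariant $K$-theory of a Kac--Moody flag variety. This answers a question of Lenart and Shimozono. We then find all flag varieties $G/P$ of simple groups on which this product has a cancellation-free lattice point formula valid for all line bundles.
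\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a complex semisimple group or, more generally, a Kac--Moody group, with Borel subgroup $B$, maximal torus $H\subset B$, Weyl group $W$ and weight lattice $\Lambda$. The structure sheaves of the Schubert varieties of $X=G/B$ give a basis $\{\cO_w\}_{w\in W}$ of the equivariant $K$-group $K(H,X)$ over $R[H]=\Z[\Lambda]$. Each weight $\lambda$ gives a line bundle $\cL_\lambda$. A Chevalley formula is a rule for the coefficients in
$$\cL_\lambda\,\cO_w=\sum_{v\in W}q^\lambda_{w,v}\,\cO_v,\qquad q^\lambda_{w,v}=\sum_{\mu\in\Lambda}c_{w,v}(\lambda,\mu)\,e^\mu .$$

For semisimple $G$, such a rule was found for dominant weights by Pittie and Ram \cite{PR} (see also \cite{LiS}), and for antidominant weights by Griffeth and Ram \cite{GR}. Willems \cite{W} used Bott--Samelson varieties to obtain a formula for all weights, and observed that its terms can cancel even when $\lambda$ is dominant. The alcove path formula of Lenart and Postnikov \cite{LP} also holds for all weights, and is cancellation-free when $\lambda$ is dominant or antidominant. It has been extended to semi-infinite flag manifolds \cite{LNS} and to motivic Chern classes \cite{MNS}. For Kac--Moody groups, Lenart and Shimozono treated the dominant and antidominant weights. They asked in \cite[\S1.4]{LS} for a uniform formula covering all weights, especially those outside the Tits cone.

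Our first aim is to give such a formula, for every generalized Cartan matrix. It is cancellation-free for dominant and antidominant weights, and for all minuscule weights, dominant or not.

Our second aim is to decide when the cancellations can be removed for \emph{all} weights. We call a flag variety \emph{tame} if the positive and negative parts of each $c_{w,v}(\lambda,\mu)$ count lattice points in sets given by linear inequalities and congruences, with $\lambda$ and $\mu$ among the variables (Definition~\ref{tame}). For a simple finite-dimensional group $G$ we prove the following.
\begin{itemize}
\item A flag variety $G/P$ is tame if and only if $P$ is maximal, or $G/P$ is one of
\begin{equation}\label{list}
\Fl(1,2;n),\quad \Fl(1,n-1;n),\quad \Fl(n-2,n-1;n),\quad Sp_4/B .
\end{equation}
\item Outside types $A_2$ and $B_2$, the multiples of a regular weight $\lambda$ have such a formula on $G/B$ if and only if $\lambda$ is dominant or antidominant.
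\end{itemize}
We do not classify the individual singular weights with this property, nor the tame flag varieties of infinite type.

\medskip

To prove the formula we deform the Demazure operators by a real weight and follow their jumps across walls. In finite type these operators, with an extra Hecke parameter, are due to Koncki and Weber \cite{KW}, and the wall-crossing appears in \cite{SZZ,KW}. Our argument is algebraic and uses only the finitely many roots attached to a Bruhat interval, so it needs no alcoves. For the obstructions we compare the growth of weight multiplicities on two Schubert divisors.

\medskip

Section~\ref{notation} fixes the notation, and Section~\ref{twisted} studies the deformed operators.

In Section~\ref{formula} we prove the Chevalley formula (Theorem~\ref{main}). We also find exactly which weights have a positive expansion in the basis of ideal sheaves.

In Section~\ref{positive} we construct cancellation-free formulas for the varieties \eqref{list} (Theorem~\ref{tamecases}). Section~\ref{obstructions} contains the obstructions, and Section~\ref{classification} the two classifications (Theorems~\ref{regular} and~\ref{class}).

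In Section~\ref{permanent} we allow any counting rule that can be checked in polynomial time. Squares of minuscule line bundles have no cancellation-free rule even in this sense, unless the polynomial hierarchy collapses (Corollary~\ref{collapse}).

Section~\ref{ordinary} treats ordinary $K$-theory.

\section{Preliminaries and notation}\label{notation}

\subsection{Root system and Demazure operators}

The simple roots $\alpha_i$ are linearly independent, and so are the simple coroots $\alpha_i^\vee$. The Cartan matrix need not be symmetrizable. Let $\Delta_+$ be the set of positive real roots. For $\nu\in\Lambda\otimes\R$ and a real root $\beta$ we write $\nu_\beta=\nu(\beta^\vee)$. The length on $W$ is $l$, and $z\gtrdot z'$ denotes a cover in the Bruhat order.

We use three operators on $R[H]$:
$$D_i=\frac{1-e^{-\alpha_i}s_i}{1-e^{-\alpha_i}},\qquad \bar D_i=D_i-1,\qquad T_i=\frac{1-s_i}{1-e^{-\alpha_i}},$$
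where the division is performed last. The $D_i$ are idempotent. Products along reduced words define operators $D_w$ and $\bar D_w$. The $D_w$ are linearly independent over $R[H]$, and $D_w=\sum_{v\le w}\bar D_v$.

We take the roots of $B$ to be negative, so that $\cL_\lambda=G\times_B\mathbb C_\lambda$ is globally generated for dominant $\lambda$. Let $\cI_w$ be the class of the ideal sheaf of the boundary in the Schubert variety of $w$. Under localization, $\cO_w$ and $\cI_w$ correspond to $D_w$ and $\bar D_w$, and multiplication by $\cL_\lambda$ corresponds to right multiplication by $e^\lambda$ \cite{KK}. Thus
$$D_w\,e^\lambda=\sum_v q^\lambda_{w,v}D_v .$$
Let $w=s_{i_1}\cdots s_{i_N}$ be reduced. The rule $D_if=s_i(f)D_i+T_i(f)$ gives the formula of Willems \cite[Theorem 4]{W}:
\begin{equation}\label{willems}
q^\lambda_{w,v}=\sum_\epsilon T_{i_1}^{\epsilon_1}\cdots T_{i_N}^{\epsilon_N}(e^\lambda),\qquad T_i^0=T_i,\quad T_i^1=s_i .
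\end{equation}
The sum is over the $\epsilon\in\{0,1\}^N$ with $\prod_{\epsilon_j=1}D_{i_j}=D_v$.

We also define $\bar q^\lambda_{w,v}$ by $\bar D_we^\lambda=\sum_v\bar q^\lambda_{w,v}\bar D_v$. By \cite[Lemma 2.1]{LS}, the opposite Schubert classes of the thick flag manifold satisfy $\cL_\lambda\cO^v=\sum_w\bar q^\lambda_{w,v}\cO^w$.

\subsection{Flag varieties}\label{flag}

Here, and from Section~\ref{positive} on, $G$ is simple, simply connected and finite-dimensional; in type $A$ we use the torus of $GL_n$. A proper parabolic subgroup $P\supset B$ is described by marking the nodes of the Dynkin diagram outside its Levi subgroup. The fundamental weights $\omega_i$ of the marks span the lattice $\Lambda_P$ of line bundles on $G/P$. Their sum is $\rho_P$, and $\rho=\rho_B$.

We keep the notation $q^\lambda_{w,v}$ on $G/P$, with $w,v\in W/W_P$. By pull-back, these coefficients occur among those of $G/P'$ for any $P'\subset P$. By push-forward, they are also the sums of the coefficients of $G/B$ over the coset $v$.

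The following facts are standard \cite{Br,GK}. Let $\xi^v$ be the class of the ideal sheaf of the boundary in the opposite Schubert variety of $v$. Then
$$q^\lambda_{w,v}=\chi(\cL_\lambda\cO_w\xi^v),\qquad \cO^v=\sum_{v'\ge v}\xi^{v'},$$
and $\cO_w\cO^v$ is the class of the scheme-theoretic intersection. For dominant $\eta$, the space $H^0(\cL_\eta)$ is the irreducible module $V(\eta)$. The characters $\chi_\eta=\chi(\cL_\eta)$ satisfy
\begin{equation}\label{bott}
\chi_{u(\eta+\rho)-\rho}=(-1)^{l(u)}\chi_\eta\qquad(u\in W).
\end{equation}
For a mark $i$, the lowest and highest weight vectors of $V(\omega_i)$ cut out a Schubert divisor and an opposite Schubert divisor. The former has class $1-e^{w_0\omega_i}\cL_{-\omega_i}$, and $\xi^1=e^{\rho_P}\cL_{-\rho_P}$.

\subsection{Lattice point formulas}

A subset of a lattice is \emph{definable} if it is a finite Boolean combination of sets given by rational affine inequalities and by congruences. By Presburger's theorem (see \cite{Wo}), projections of definable sets are definable. We may therefore use quantifiers, such as ``for all large $k$'', to describe them. A map is definable if its graph is.

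\begin{defi}\label{tame}
A function $f:E\to\Z$ on a definable set is \emph{tame} if there are definable sets $S_+,S_-\subset E\times\Z^m$ whose fibres over each $x\in E$ have $\max(f(x),0)$ and $\max(-f(x),0)$ elements.

The variety $G/P$ is tame if all the $c_{w,v}$ are tame on $\Lambda_P\times\Lambda$. A weight $\lambda\in\Lambda_P$ is tame on $G/P$ if all the functions $(k,\mu)\mapsto c_{w,v}(k\lambda,\mu)$ are tame on $\N\times\Lambda$.
\end{defi}

Formula \eqref{willems} is a difference of two such counts, over sets like the twisted cubes of \cite{GrK}, but both fibres may be nonempty. Any way of removing its cancellations by linear conditions and congruences would prove tameness.

Definable functions are tame. Tameness is preserved by products, by definable substitutions, and by gluing along a finite definable partition. If $f$ is tame, then $\{f>0\}$ is definable, being the projection of $S_+$.

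\begin{lemm}\label{pres}
Let $S\subset\Z^m$ be definable.
\begin{enumerate}
\item[$(i)$] On some sublattice $n_0\Z^m$, membership in $S$ depends only on the signs of finitely many rational affine forms.
\item[$(ii)$] Let $F$ be a homogeneous polynomial and $U$ an open cone. Suppose that, for each lattice point $x\in U$, the large multiples of $x$ lie in $S$ if $F(x)>0$ and outside $S$ if $F(x)<0$. Then $F$ changes sign in $U$ only along finitely many rational hyperplanes.
\end{enumerate}
\end{lemm}

\begin{proof}
For $(i)$, take the product of the moduli. For $(ii)$, take the kernels of the nonzero linear parts of the forms. By $(i)$, $F$ cannot take both signs in the part of $U$ lying in one chamber.
\end{proof}

\section{Twisted Demazure operators}\label{twisted}

\subsection{Definition}

A real weight $\nu$ is \emph{generic} if $\nu_\beta\notin\Z$ for all $\beta\in\Delta_+$. Generic weights are dense. For $a\in\R\setminus\Z$ put
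$$D_i^{(a)}=\frac{e^{\lfloor a\rfloor\alpha_i}-e^{-\alpha_i}s_i}{1-e^{-\alpha_i}} .$$
This is $D_i$ for $0<a<1$ and $\bar D_i$ for $-1<a<0$. For a word $\mathbf i=(i_1,\dots,i_N)$ with product $w\in W$ and a generic $\nu$, put
$$D_{\mathbf i}[\nu]=D_{i_1}^{(\nu_{\beta_1})}\cdots D_{i_N}^{(\nu_{\beta_N})},\qquad \beta_j=s_{i_N}\cdots s_{i_{j+1}}\alpha_{i_j}.$$
Concatenation of words gives $D_{\mathbf{ji}}[\nu]=D_{\mathbf j}[w\nu]D_{\mathbf i}[\nu]$. For $\eta\in\Lambda$ the definition gives $D_i^{(a)}e^\eta=e^{s_i\eta}D_i^{(a+\eta_{\alpha_i})}$, and hence
\begin{equation}\label{shift}
D_{\mathbf i}[\nu]\,e^\eta=e^{w\eta}D_{\mathbf i}[\nu+\eta].
\end{equation}

\begin{lemm}\label{braid}
If $\mathbf i$ is not reduced, then $D_{\mathbf i}[\nu]=0$. If it is reduced, then $D_{\mathbf i}[\nu]$ depends only on $w$ and $\nu$, and we denote it by $D_w[\nu]$.
\end{lemm}

\begin{proof}
By Tits' solution of the word problem, it suffices to treat a word $(i,i)$ and the two sides of a braid relation. These involve a finite root subsystem of rank one or two. By \eqref{shift} we may translate $\nu$ by the root lattice of this subsystem. So we may assume $|\nu_\beta|<1$ for all its roots. Each factor is then $D_i$ or $\bar D_i$, according to the sign of its parameter.

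For $(i,i)$ the signs are opposite, and $D_i\bar D_i=\bar D_iD_i=0$.

For a braid relation of length $m$, the $\beta_j$ are the positive roots of the subsystem in their angular order, and the two words give opposite orders. The signs are therefore $(+^p,-^{m-p})$ for one word and $(-^{m-p},+^p)$ for the other. As in \cite{Ra}, we pass to the Hecke algebra over $\Z[q]$, with $(\tau_i-1)(\tau_i+q)=0$ and $q\tau_i^{-1}=\tau_i-1+q$. The two products of the $\tau_i^{\pm1}$ with these exponents are equal: moving the inverses to the other side gives the braid relation. Multiply by $q^{m-p}$, set $q=0$, and let $\tau_i$ act by $D_i$.
\end{proof}

\subsection{Crossing walls}

Fix $w\in W$. Let $\Delta_w$ be the finite set of $\beta\in\Delta_+$ such that $z\beta<0$ for some $z\le w$. The \emph{wall} $(\beta,m)$ is the hyperplane $\nu_\beta=m$, where $\beta\in\Delta_w$ and $m\in\Z$. A crossing of this wall has sign $+1$ if $\nu_\beta$ decreases, and $-1$ otherwise.

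\begin{prop}\label{path}
Take a path between generic weights $\nu$ and $\nu'$ which crosses the walls $(\beta_1,m_1),\dots,(\beta_n,m_n)$, one at a time and in this order, with signs $\varepsilon_1,\dots,\varepsilon_n$. Then
$$D_w[\nu]=\sum\ \Big(\prod_{p=1}^d\varepsilon_{j_p}\,e^{-m_{j_p}z_{p-1}\beta_{j_p}}\Big)D_{z_d}[\nu'] .$$
The sum is over all $j_1<\dots<j_d$, $d\ge0$, for which the elements $z_0=w$ and $z_p=z_{p-1}s_{\beta_{j_p}}$ satisfy $z_0\gtrdot z_1\gtrdot\dots\gtrdot z_d$.
\end{prop}

\begin{proof}
For $z\le w$, the operator $D_z[\cdot]$ is constant between the walls. Let $\nu_0$ lie on the single wall $(\beta,m)$. Let $\nu^\pm$ be generic and close to $\nu_0$, with $\nu^+_\beta>m>\nu^-_\beta$. It is enough to prove that
$$D_z[\nu^+]-D_z[\nu^-]=\begin{cases}e^{-mz\beta}D_{zs_\beta}[\nu^\pm]&\text{if }z\gtrdot zs_\beta,\\0&\text{otherwise.}\end{cases}$$
If $z\beta>0$, no factor changes. If $z\beta<0$, a reduced word of $z$ splits uniquely as $\mathbf x\,i\,\mathbf y$ with $y\beta=\alpha_i$, where $x,y$ are the products of $\mathbf x,\mathbf y$. Only the middle factor changes, and its jump is $e^{m\alpha_i}$. By \eqref{shift} the difference is
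$$D_{\mathbf x}[s_iy\nu^\pm]\,e^{m\alpha_i}D_{\mathbf y}[\nu^\pm]=e^{mx\alpha_i}D_{\mathbf x}[s_iy\nu^\pm+m\alpha_i]\,D_{\mathbf y}[\nu^\pm].$$
We have $s_iy\nu_0+m\alpha_i=y\nu_0$, and no parameter of $D_{\mathbf x}$ is an integer at this point. So we may replace the argument of $D_{\mathbf x}$ by $y\nu^\pm$. Since $x\alpha_i=-z\beta$, the difference is $e^{-mz\beta}D_{\mathbf{xy}}[\nu^\pm]$. The word $\mathbf{xy}$ has product $zs_\beta$, and it is reduced exactly when $z\gtrdot zs_\beta$. Lemma~\ref{braid} completes the proof.
\end{proof}

\section{A Chevalley formula for all weights}\label{formula}

Fix a real weight $\delta$ whose values on the simple coroots are positive and linearly independent over $\Q$. Given $\lambda\in\Lambda$, put $\sigma(\beta)=\delta_\beta/\lambda_\beta$ for each $\beta\in\Delta_+$ with $\lambda_\beta\neq0$. These numbers are distinct and nonzero.

\begin{defi}
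A \emph{$\lambda$-path} $\pi$ from $w$ to $v$ consists of a chain
$$w=z_0\gtrdot z_1\gtrdot\dots\gtrdot z_d=v,\qquad z_j=z_{j-1}s_{\beta_j},\quad\beta_j\in\Delta_+,\quad\lambda_{\beta_j}\ne0,$$
and of rational numbers $t_j$ with $t_j\lambda_{\beta_j}\in\Z$ such that, lexicographically,
$$(0,0)<(t_1,\sigma(\beta_1))<\dots<(t_d,\sigma(\beta_d))<(1,0).$$
With $t_0=0$ and $t_{d+1}=1$, we set
$$\sgn(\pi)=\prod_{j=1}^d\sgn(\lambda_{\beta_j}),\qquad \wt(\pi)=\sum_{j=0}^d(t_{j+1}-t_j)\,z_j\lambda .$$
\end{defi}

\begin{theo}\label{main}
For every Kac--Moody group, every weight $\lambda$ and all $w,v\in W$,
$$q^\lambda_{w,v}=\sum_\pi\sgn(\pi)\,e^{\wt(\pi)},$$
where $\pi$ runs over the $\lambda$-paths from $w$ to $v$. The same formula with $-\delta$ in place of $\delta$ gives $\bar q^\lambda_{w,v}$.
\end{theo}

\begin{proof}
Take a small $\varepsilon>0$ with $\varepsilon\delta$ generic. Then $D_z[\varepsilon\delta]=D_z$ for $z\le w$, and \eqref{shift} gives $D_we^\lambda=e^{w\lambda}D_w[\lambda+\varepsilon\delta]$. Apply Proposition~\ref{path} to the segment $(1-\tau)\lambda+\varepsilon\delta$, $0\le\tau\le1$.

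The segment can meet $(\beta,m)$ only if $\lambda_\beta\neq0$. The crossing then has the sign of $\lambda_\beta$ and occurs at $\tau=t+\varepsilon\sigma(\beta)$, where $t=1-m/\lambda_\beta$. For small $\varepsilon$, the crossings are thus the pairs $(t,\sigma(\beta))$ between $(0,0)$ and $(1,0)$, in lexicographic order. Finally,
$$-m_jz_{j-1}\beta_j=(1-t_j)(z_j\lambda-z_{j-1}\lambda),$$
and adding these weights to $w\lambda$ gives $\wt(\pi)$. For the second statement use $D_z[-\varepsilon\delta]=\bar D_z$.
\end{proof}

Other paths from $\lambda+\varepsilon\delta$ to $\varepsilon\delta$ give other formulas by Proposition~\ref{path}. In finite type these are the formulas of \cite{LP}.

\begin{coro}\label{cor}
\indent
\begin{enumerate}
\item[$(i)$] If $\lambda$ is dominant or antidominant, all $\lambda$-paths from $w$ to $v$ have the same sign.
\item[$(ii)$] Suppose that $\lambda$ is minuscule, that is, $|\lambda_\beta|\le1$ for all $\beta\in\Delta_+$. Then there is at most one $\lambda$-path from $w$ to $v$, so $q^\lambda_{w,v}$ is $0$ or $\pm e^\mu$ with $\mu\in W\lambda$.
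\item[$(iii)$] We have $\cL_\lambda\cO_w\in\sum_v\N[\Lambda]\,\cI_v$ for all $w$ if and only if $\lambda_\beta\ge-1$ for all $\beta\in\Delta_+$.
\end{enumerate}
\end{coro}

\begin{proof}
Part $(i)$ is clear. In $(ii)$ we have $t_j=0$ if $\lambda_{\beta_j}=1$, and $t_j=1$ if $\lambda_{\beta_j}=-1$. So the chain determines the path, and $\lambda_{\beta_j}/\delta_{\beta_j}$ strictly decreases along it. Choose $\lambda'$ close to $\lambda$ so that the ratios $\lambda'_\beta/\delta_\beta$, $\beta\in\Delta_w$, are distinct. The arc $\varepsilon(\delta\cos\theta-\lambda'\sin\theta)$, $0\le\theta\le\pi$, crosses each wall $(\beta,0)$ once, with sign $+1$, in decreasing order of these ratios. Compare Proposition~\ref{path} for this arc with $D_w=\sum_{v\le w}\bar D_v$. It follows that each $v\le w$ is reached by exactly one chain with decreasing ratios (a result of Dyer \cite{Dy}).

For $(iii)$, take a general segment from near $\lambda+\varepsilon\delta$ to $-\varepsilon\delta$. If all $\lambda_\beta\ge-1$, all its crossings have sign $+1$. Conversely, given $\beta\in\Delta_+$, choose $y$ with $y\beta=\alpha_i$ and put $w=s_iy\gtrdot y$. The coefficient of $\cI_y$ in $\cL_\lambda\cO_w$ is $q^\lambda_{w,w}+q^\lambda_{w,y}$, and its own coefficients add up to $1+\lambda_\beta$.
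\end{proof}

\begin{exem}
In type $A_1^{(1)}$, let $\lambda_{\alpha_1}=1$ and $\lambda_{\alpha_0}=-1$. This weight is minuscule and lies outside the Tits cone. Theorem~\ref{main} gives
$$\cL_\lambda\cO_{s_0s_1}=e^{s_0s_1\lambda}\cO_{s_0s_1}+e^{s_1\lambda}\cO_{s_1}+e^{s_0\lambda}\cO_{s_0}-e^{s_0\lambda}\cO_1 .$$
The last term comes from $s_0s_1\gtrdot s_0\gtrdot1$ with $(t_1,t_2)=(0,1)$.
\end{exem}

For a fixed chain, the $k\lambda$-paths are described by linear inequalities in $k$ and the integers $kt_j\lambda_{\beta_j}$, and their weight is linear in these variables. By Corollary~\ref{cor}$(i)$, \emph{dominant and antidominant weights are tame}.

\section{Cancellation-free formulas for all weights}\label{positive}

\subsection{Two-step flag varieties}

Put $x_m=e^{\epsilon_m}$. For $I\subset[1,n]$ and $a\in\Z$ let
$$h_a(I)=\sum_{r\in I}x_r^a\prod_{m\in I\setminus\{r\}}(1-x_m/x_r)^{-1},$$
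so that $h_a(\emptyset)=0$. This is the Euler characteristic of $\cO(a)$ on the projective space $\PP^I$. For $I\neq\emptyset$ and $a\ge0$, it is the complete symmetric polynomial. For $I\ne\emptyset$ and $a<0$, it is $(-1)^{|I|-1}$ times the sum of the monomials of degree $a$ in $(x_m)_{m\in I}$ with all exponents negative. We write $h_a[k,i]$ when $I=[k,i]$.

Let $\cL_{a,b}$ have weight $a\epsilon_1+b\epsilon_2$ on $\Fl(1,2;n)$, and $a\epsilon_1+b\epsilon_n$ on $\Fl(1,n-1;n)$. In both cases we index by $ij$, $i\ne j$, the fixed point where $\cL_{a,b}$ has character $x_i^ax_j^b$.

\begin{prop}\label{fl12}
On $\Fl(1,2;n)$ we have $q^{a,b}_{ij,kl}=x_kx_l\,Q^{a-1,b-1}_{ij,kl}$, where
$$Q^{a,b}_{ij,kl}=h_a[k,i]\,h_b[l,j]-\begin{cases}h_{a+1}[k,i]\,h_{b-1}[l,j]&\text{if } i<j,\ k>l,\\ h_{a+1}[k,j]\,h_{b-1}[l,i]&\text{if } i>j,\ k>l,\\ h_a[l,i]\,h_b[k,j]&\text{if } i<j,\ k<l.\end{cases}$$
If $i>j$ and $k<l$, then
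$$Q^{a,b}_{ij,kl}=\sum_{0\le t<a-b}Q^{a-t,b+t}_{ji,kl}-\sum_{a-b\le t<0}Q^{a-t,b+t}_{ji,kl},$$
where at least one of the two sums is empty.
\end{prop}

\begin{proof}
Let $y_1=\cL_{-1,0}$ and $y_2=\cL_{0,-1}$. Put
\begin{align*}
P_{ij}&=\prod_{m>i}(1-x_my_1)\prod_{m>j}(1-x_my_2),\\
P^{kl}&=x_kx_ly_1y_2\prod_{m<k}(1-x_my_1)\prod_{m<l}(1-x_my_2).
\end{align*}
For $i<j$, the Schubert variety consists of the flags whose line lies in $\mathbb C^{[1,i]}$ and whose plane lies in $\mathbb C^{[1,j]}$. Koszul complexes give $\cO_{ij}=P_{ij}$. For $k>l$, the opposite Schubert variety has a similar description. Its boundary is cut out by the $k$-th coordinate on the line and the $l$-th coordinate on the quotient of the plane by the line. Hence $\xi^{kl}=P^{kl}$.

Let $D$ be push-forward to $\mathrm{Gr}(2,n)$ followed by pull-back. Then $Df=(y_2f-y_1\tilde f)/(y_2-y_1)$, where the tilde exchanges $y_1$ and $y_2$. For $i>j$ we have $D\cO_{ji}=D\cO_{ij}=\cO_{ij}$. As $D$ is self-adjoint, $\xi^{kl}=(D-1)\xi^{lk}$ for $k<l$.

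Localization gives $\chi(f)=\Theta((1-y_2/y_1)f)$, where
$$\Theta(f)=\sum_{r,s=1}^n\frac{f(x_r^{-1},x_s^{-1})}{\prod_{m\ne r}(1-x_m/x_r)\prod_{m\ne s}(1-x_m/x_s)} .$$
By definition, $\Theta(y_1^{-a}y_2^{-b}P_{ij}P^{kl})=x_kx_l\,h_{a-1}[k,i]\,h_{b-1}[l,j]$. The first three cases now follow from
$$(1-y_2/y_1)Df=\tilde f-(y_2/y_1)f,\qquad(1-y_2/y_1)(D-1)f=\tilde f-f .$$
In the last case the coefficient is $\chi(\cO_{ji}D(\cL_{a,b}\xi^{kl}))$. Since $\xi^{kl}/y_1$ is symmetric,
$$D(\cL_{a,b}\xi^{kl})=\xi^{kl}\,\frac{\cL_{a,b}-\cL_{b,a}}{1-y_1/y_2}.$$
Expanding the quotient gives the stated sum.
\end{proof}

For Schubert divisors on the next variety, see also \cite{Xu}.

\begin{prop}\label{incidence}
On $\Fl(1,n-1;n)$, put $I=[k,i]$ and $J=[j,l]$. Then
$$\chi(\cL_{a,b}\cO_{ij}\cO^{kl})=(-1)^{|J|-1}\prod_{m\in J}x_m\cdot\big(h_a(I)h_{b-|J|}(J)-h_{a-1}(I)h_{b+1-|J|}(J)\big),$$
where the second term is omitted if $I\cap J=\emptyset$. If $l\ne k+1$, then
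$$q^{a,b}_{ij,kl}=x_kx_l^{-1}\chi(\cL_{a-1,b+1}\cO_{ij}\cO^{kl}).$$
\end{prop}

\begin{proof}
The variety is cut out in $\PP^{n-1}\times\check\PP^{n-1}$ by the invariant section $\sum p_mp_m^*$ of $\cL_{1,-1}$. Its Schubert varieties and opposite Schubert varieties are its intersections with $\PP^{[1,i]}\times\check\PP^{[j,n]}$ and $\PP^{[k,n]}\times\check\PP^{[1,l]}$. These meet in $\PP^I\times\check\PP^J$ if $I\cap J=\emptyset$, and in a hypersurface of it otherwise. By localization, the Euler characteristic of $\cL_{0,b}$ on $\check\PP^J$ is $(-1)^{|J|-1}\prod_{m\in J}x_m\cdot h_{b-|J|}(J)$. This gives the first formula.

The boundary of the opposite Schubert variety is the zero set of $p_kp_l^*$. This divisor is reduced if $l<k$. It is also reduced if $l\ge k+2$, since the equation keeps at least two terms on each hyperplane. So $\xi^{kl}=x_kx_l^{-1}\cL_{-1,1}\cO^{kl}$ in both cases.
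\end{proof}

\subsection{Removing the cancellations}

\begin{lemm}\label{tamefn}
The following functions are tame:
\begin{enumerate}
\item[$(i)$] an integer-valued polynomial in one variable;
\item[$(ii)$] the function $F(r)-F(r')$ of $(n_1,\dots,n_p,r,r')\in\N^p\times\Z^2$, where $F(r)$ is the coefficient of $z^r$ in $\prod_m(1+z+\dots+z^{n_m})$.
\end{enumerate}
\end{lemm}

\begin{proof}
$(i)$ For large $g_0$, the polynomial is $\pm\sum_ic_i\binom{g-g_0}{i}$ with $c_i\in\N$. For $g\ge g_0$ the binomials count increasing sequences. The same argument applies for $g\ll0$, and finitely many values remain.

$(ii)$ Let $n=\sum n_m$. As $F(r)=F(n-r)$, we may assume $r'\le r\le n/2$, up to a definable sign. For $s\le n/2$, the difference $F(s)-F(s-1)$ counts the semistandard tableaux of shape $(n-s,s)$ and content $(n_1,\dots,n_p)$. So $F(r)-F(r')$ counts those with $r'<s\le r$. They are described by linear inequalities in the number of entries of each value in each row.
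\end{proof}

\begin{theo}\label{tamecases}
If $P$ is maximal or $G/P$ is in the list \eqref{list}, then $G/P$ is tame.
\end{theo}

\begin{proof}
If $P$ is maximal, $\Lambda_P$ consists of a dominant ray and an antidominant ray.

\smallskip\emph{Type $B_2$.} In \eqref{willems}, each operator $T_i$ subtracts $t\alpha_i$ from the current weight $\eta$. Here either $0\le t<\eta_{\alpha_i}$ with sign $+$, or $\eta_{\alpha_i}\le t<0$ with sign $-$. Suppose $(w,v)\ne(w_0,1)$. Then a term contains at most three operators $T_i$. If it contains three, two are adjacent, and these move the weight in independent directions. So for each $\epsilon$ and each choice of signs, the terms of weight $\mu$ are the integer points of a segment of fixed direction. Their number is definable, and hence so is $c_{w,v}$.

The remaining coefficient is $q^\lambda_{w_0,1}=e^\rho\chi_{\lambda-\rho}$. By \eqref{bott} we may assume $\lambda=a\omega_1+b\omega_2$ with $a,b\ge0$. Applying Theorem~\ref{main} to $a\omega_1$ and then to $b\omega_2$ gives a positive lattice point formula.

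\smallskip\emph{Type $A$.} By duality it suffices to treat $\Fl(1,2;n)$ and $\Fl(1,n-1;n)$. Both are projective bundles over $\PP^{n-1}$, so line bundles span their $K$-theory over $R[H]$. By the calculations above, each $q^{a,b}_{ij,kl}$ is therefore a fixed integer combination of terms
$$x^\eta\,h_{a+r}[1,n]\,h_{b+s}[1,n].$$
Choose $c>n+2$ larger than all the $|r|$ and $|s|$ that occur. We distinguish three regions.

If $|a|\le c$ or $|b|\le c$, one factor takes finitely many values, and the coefficient of $x^\mu$ is definable.

Suppose $a>c$ and $b<-c$; the case $a<-c$, $b>c$ is the same. If $x^\mu$ has the right degree, its coefficient in the displayed term is $(-1)^{n-1}\binom{g+n-1}{n-1}$ for $g\ge0$ and zero for $g<0$, where
$$g=a+r-\sum_m\max(0,\mu_m-\eta_m+1).$$
Each such $g$ differs from $g_0=a-\sum_m\max(0,\mu_m)$ by a bounded definable function. So on each piece of a finite definable partition, the total coefficient is a polynomial in $g_0$. Lemma~\ref{tamefn}$(i)$ applies.

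Suppose finally $a,b>c$ or $a,b<-c$. On $\Fl(1,n-1;n)$ with $l=k+1$, the class $\xi^{kl}$ is an integer combination of opposite Schubert classes for which $|I\cap J|\le2$. The coefficients of $h_r(I)h_s(J)$ then count, up to sign, integer points of a segment, and so are definable.

In every other case, Propositions~\ref{fl12} and~\ref{incidence} give a signed monomial times
$$h_r(I)h_s(J)-h_{r'}(I')h_{s'}(J'),\qquad r+s=r'+s',$$
possibly summed over an interval of shifts $t$. All subscripts have the same sign. Unless a product is absent or has an empty index set, $I\cap J=I'\cap J'$ and $I\cup J=I'\cup J'$. For $m\in I\cap J$, put $n_m=\mu_m$ if the subscripts are positive, and $n_m=-\mu_m-2$ if they are negative.

The two products impose the same definable conditions on the degree, support and signs of $\mu$. Under these conditions, the coefficient of $x^\mu$ in each product is a value of $F$ at an affine function of $(a,b,\mu)$, up to a common sign. A missing product contributes $F(-1)=0$. Summing over $t$ only adds one factor $1+z+\dots+z^{|a-b|-1}$ to the product defining $F$. So Lemma~\ref{tamefn}$(ii)$ applies.
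\end{proof}

\section{Obstructions}\label{obstructions}

\subsection{Growth near a facet}

We write $f\asymp g$ if $f/g$ stays between two positive constants.

\begin{lemm}\label{growth}
Let $R$ be a $\Z^r$-graded domain, generated over $\mathbb C$ by finitely many homogeneous elements. Assume that their degrees lie in an open half-space and generate $\Z^r$, and let $C$ be the cone they span. Let $\phi\ge0$ be an integral linear form defining a facet of $C$, and let $m_0$ lie in the relative interior of this facet. Let $p$ and $p'$ be the Krull dimensions of $R$ and of $R'=\bigoplus_{\phi(m)=0}R_m$.

If $k\to\infty$, $m=km_0+o(k)$ and $x=\phi(m)\to\infty$, then
$$\dim R_m\asymp k^{p'-r+1}x^{p-p'-1}.$$
\end{lemm}

\begin{proof}
Let $E(k,x)$ be the set of lattice points of $C$ with norm at most $k$ and $\phi\le x$. It has $\asymp k^{r-1}x$ elements. We claim that the total dimension of $R$ in these degrees is $\asymp k^{p'}x^{p-p'}$.

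For the lower bound, count the monomials in a transcendence basis of generators that has $p'$ elements in $R'$. For the upper bound, use the standard monomials for a term order. They form a finite union of translates of sets of all monomials in some algebraically independent generators. Each set uses at most $p$ generators, of which at most $p'$ lie in $R'$. The exponents are $O(k)$ for these and $O(x)$ for the others. This proves the claim.

The degrees of $R$ form a finitely generated monoid which generates $\Z^r$. It therefore contains all lattice points of some translate $m_1+C$. Since $R$ is a domain, $\dim R_{m'}\ge\dim R_{m''}$ whenever $m'-m''\in m_1+C$. Hence $\dim R_m$ is at least the average dimension over $E(\varepsilon k,x/2)$, for a small fixed $\varepsilon$. It is at most the average over $m+m_1+E(k,x)$, a set contained in $E(ck,cx)$ for a constant $c$. The claim gives both bounds.
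\end{proof}

\subsection{Schubert divisors}

Let $L_j$ be the standard Levi subgroup omitting the node $j$, and $W_j$ its Weyl group. For a dominant weight $\nu$, let $d$ be the number of $\beta\in\Delta_+$ with $\nu_\beta\ne0$. If $\nu_{\alpha_j}>0$, let $d_j$ be the number of positive roots $\beta$ of $L_j$ with $(s_j\nu)_\beta\ne0$, and put
$$\kappa_j=d-d_j-2 .$$

\begin{prop}\label{divisor}
Let $\lambda\in\Lambda_P$ have stabilizer $W_P$, and write $\lambda=u\nu$ with $\nu$ dominant. Suppose that for some mark $i$, the weight $\omega=u^{-1}\omega_i$ satisfies $\omega_{\alpha_j}\omega_{\alpha_{j'}}<0$. If $\kappa_j>\kappa_{j'}>0$, or if $G$ has type $G_2$, then $\lambda$ is not tame on $G/P$.
\end{prop}

\begin{proof}
Write $\nu=\sum_{l\in S}n_l\omega_l$ with all $n_l>0$, and let $P'$ have the marks $S$. Choose $u$ of minimal length. It maps the simple roots orthogonal to $\nu$ onto those orthogonal to $\lambda$. Hence $\omega=\sum_{l\in S}p_l\omega_l$, and the weight
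$$\nu_k=u^{-1}(k\lambda-\rho_P+\rho)-\rho=k\nu+O(1)$$
lies in $\Lambda_{P'}$.

\smallskip\emph{Step 1: a difference of multiplicities.} Let $w$ index the Schubert divisor of the mark $i$. Section~\ref{flag} gives
$$q^{k\lambda}_{w,1}=(-1)^{l(u)}e^{\rho_P}\big(\chi_{\nu_k}-e^{w_0\omega_i}\chi_{\nu_k-\omega}\big).$$
Applying $u^{-1}w_0$ to the bracket turns it into $\chi_{\nu_k}-e^\omega\chi_{\nu_k-\omega}$. For $\gamma=\sum\gamma_l\alpha_l$ in the root lattice, put $m(\eta,\gamma)=\dim V(\eta)_{\eta-\gamma}$. If $\lambda$ is tame, then for large $k$ the sign of
$$c(k,\gamma)=m(\nu_k,\gamma)-m(\nu_k-\omega,\gamma)$$
is definable. Put $m_l(\eta,\gamma)=m(\eta,\gamma)-m(\eta-\omega_l,\gamma)$. By telescoping, $c(k,\gamma)$ is a sum with $|p_l|$ terms $\sgn(p_l)\,m_l(k\nu+O(1),\gamma)$ for each $l\in S$.

\smallskip\emph{Step 2: the growth of $m_l$.} Let $R$ be the quotient of $\bigoplus_\eta H^0(G/P',\cL_\eta)$ by the highest weight vector of $V(\omega_l)$. It is finitely generated. It is a domain, since it embeds in the section ring of an opposite Schubert divisor. Its Krull dimension is $|S|+d-1$, and its component of degree $(\eta,\gamma)$ has dimension $m_l(\eta,\gamma)$.

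For $\eta_{\alpha_l}>0$ and $\eta'=\eta-\omega_l+\rho$, Weyl's formula gives
\begin{equation}\label{weyl}
\sum_\gamma m_l(\eta,\gamma)e^{-\gamma}=\frac{\sum_{y\notin W_l}(-1)^{l(y)}e^{y\eta'-\eta'}(e^{y\omega_l-\omega_l}-1)}{\prod_{\beta\in\Delta_+}(1-e^{-\beta})}.
\end{equation}
For $y\notin W_l$, the coefficient of $\alpha_l$ in $\eta'-y\eta'$ is at least $\eta_{\alpha_l}$, with equality exactly on $W_ls_l$. So the form $\phi_l=\gamma_l-\eta_{\alpha_l}$ is nonnegative on the degrees of $R$. Moreover the part with $\phi_l=0$ has the character of the irreducible $L_l$-module of highest weight $s_l\eta$. Both statements are also true when $\eta_{\alpha_l}=0$. By Weyl's dimension formula, the subring $\phi_l=0$ has Krull dimension $|S|+d_l$.

If $\eta_{\alpha_l}>0$, then $s_l\eta$ is nontrivial on every simple factor of $L_l$. So the degrees of this subring generate $\ker\phi_l$, and $\phi_l$ defines a facet. The value $\phi_l=1$ occurs in $V(\omega_{l'})$ for any other $l'\in S$. Thus Lemma~\ref{growth} applies. Let $\Pi_l$ be the convex hull of $W_ls_l\nu$, and suppose that $\nu-\gamma^0$ lies in its relative interior. Then
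\begin{equation}\label{asymp}
m_l(k\nu+O(1),\gamma)\asymp k^{d-1-\operatorname{rank}G}(x/k)^{\kappa_l}
\end{equation}
whenever $\gamma=k\gamma^0+o(k)$ and $x=\gamma_l-kn_l\to\infty$.

\smallskip\emph{Step 3: the two facets cross.} Let $E$ be the affine space of the $\nu-\gamma$ with $\gamma_j=n_j$ and $\gamma_{j'}=n_{j'}$. The point $\mu_1=\nu-n_j\alpha_j-n_{j'}\alpha_{j'}$ of $E$ lies in $\Pi_j$, because $(s_j\nu)_{\alpha_{j'}}\ge n_{j'}$. On $\Pi_j$ the coordinate $\gamma_{j'}$ vanishes at $s_j\nu$. It exceeds $n_{j'}$ after we apply the remaining simple reflections along the Dynkin path from $j$ to $j'$. So $E$ meets the relative interior of $\Pi_j$.

Averaging over $W_j\cap W_{j'}$ shows that this interior contains the unique fixed point $\mu_0$ of that group in $E$. The same statements hold for $\Pi_{j'}$. Put $\nu-\gamma^0=(1-\varepsilon)\mu_1+\varepsilon\mu_0$ for a small rational $\varepsilon>0$. This point lies in both relative interiors, and $\gamma^0_l<n_l$ for all other $l\in S$.

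\smallskip\emph{Step 4: the sign is not definable.} Take $\gamma=k\gamma^0+x\alpha_j+x'\alpha_{j'}$ with
$$(k,x,x')=(t^{b'+1},\,t^{b'+1-b},\,t),$$
where $0<b<b'$ are integers and $t$ is large and divisible. Then $k\gg x\gg x'\gg1$, so the eventual sign of an affine form in $(k,x,x')$ does not depend on $b,b'$. If $\lambda$ were tame, the same would hold for $c(k,\gamma)$ by Lemma~\ref{pres}$(i)$.

The terms with $l\ne j,j'$ vanish, since $\phi_l<0$. By \eqref{asymp}, $c(k,\gamma)$ has the sign of $p_j$ if $b\kappa_j<b'\kappa_{j'}$, and the opposite sign if $b\kappa_j>b'\kappa_{j'}$. When $\kappa_j>\kappa_{j'}>0$, both cases occur. This is a contradiction.

\smallskip\emph{Step 5: type $G_2$.} Let $\alpha_1$ be short. Take $\gamma=(kn_1+x)\alpha_1+(kn_2+x')\alpha_2$, with $k$ large compared with $x,x'$. Only $y=s_l$ contributes to \eqref{weyl}. So $m_l(\eta,\gamma)$ counts the partitions of $\gamma-\eta_{\alpha_l}\alpha_l$ into positive roots other than $\alpha_l$. The nonzero coefficients of $\alpha_l$ in these roots are $1,2,3,3$ for $l=1$, and $1,1,1,2$ for $l=2$. The multiplicity of the other simple root is forced. Hence for all large $k$,
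$$c(k,\gamma)=\frac{p_1x^3}{108}+\frac{p_2x'^3}{12}+O(x^2+x'^2)\qquad(x,x'\ge1).$$
The weight $\omega$ is a root, so $\pm(p_1,p_2)$ is one of $(2,-1)$, $(1,-1)$, $(3,-2)$, $(3,-1)$. The leading form changes sign where $(x/x')^3$ equals $9/2$, $9$, $6$ or $3$ respectively. These slopes are irrational, and Lemma~\ref{pres}$(ii)$ shows that $\lambda$ is not tame.
\end{proof}

\subsection{A case in type $D_4$}

One minimal case has $\kappa_j=\kappa_{j'}$. There we use a Schubert variety of codimension two. Nodes are numbered as in \cite{Bo}.

\begin{prop}\label{D4}
The flag variety of type $D_4$ with marks $1$ and $4$ is not tame.
\end{prop}

\begin{proof}
Put $t_i=e^{-\epsilon_i}$. The Schubert variety of codimension two in the quadric $G/P_1$ is a linear section. Its preimage has class
$$\cO_w=(1-t_1\cL_{-\epsilon_1})(1-t_2\cL_{-\epsilon_1}).$$
Let $V_d$ be the character of $V(k,k,k,k-d)$, and take $\lambda-\rho_P=(k-d-3,k+1,k+1,k+1)$. By \eqref{bott},
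$$q^\lambda_{w,1}=-e^{\rho_P}\big(V_d-(t_1+t_2)V_{d+1}+t_1t_2V_{d+2}\big).$$
Apply to the bracket the element of $W$ that inverts $t_1$ and $t_3$.

As $k\to\infty$, the coefficients of $(t_1t_2t_3t_4)^kV_d$ stabilize to those of the parabolic Verma character $h_d(t_1,\dots,t_4)\prod_{i<j\le4}(1-t_it_j)^{-1}$. This is the coefficient of $t_5^d$ in $\prod_{i<j\le5}(1-t_it_j)^{-1}$. So the normalized bracket stabilizes to $-t_1^{-1}$ times the coefficient of $t_5^{d+1}$ in
$$\Phi=\frac{1-t_2/t_5}{\prod_{j=2}^4(1-t_1t_j)\prod_{2\le i<j\le5}(1-t_it_j)} .$$
If the variety were tame, the signs of the coefficients of $\Phi$ with positive exponent of $t_5$ would be definable.

The coefficient of $t_2^{d_2}\cdots t_5^{d_5}$ in $\prod_{2\le i<j\le5}(1-t_it_j)^{-1}$ counts multigraphs on four vertices with these degrees. Such a graph has $s=\frac12\sum d_i$ edges. The multiplicities of opposite edges differ by $b_j=d_2+d_j-s$, for $j=3,4,5$. So for integral $s$ the count is $\binom{g+2}2$, provided that $g=\frac12(s-|b_3|-|b_4|-|b_5|)\ge0$.

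The term $t_2/t_5$ lowers $b_3$ and $b_4$ by one, and fixes $s$ and $b_5$. After multiplication by $1-t_2/t_5$, the coefficient is therefore
$$g\,(1-[b_3\ge1]-[b_4\ge1])+O(1),$$
where brackets denote indicator functions.

Fix $0\le x,x'\le h$, and consider in $\Phi$ the exponent
$$(h,\ N+x+x'+2,\ N+x,\ N+x',\ N+h).$$
The factors $(1-t_1t_j)^{-1}$ contribute $(t_1t_j)^{a_j}$ with $a_2+a_3+a_4=h$. For the remaining exponents we find $g=N+O(1)$, $b_3=x+1-h+a_4$ and $b_4=x'+1-h+a_3$. As $N\to\infty$, the coefficient is thus
$$N\left(\binom{h+2}2-\binom{x+2}2-\binom{x'+2}2\right)+O(1).$$
Apply Lemma~\ref{pres}$(ii)$ to the set of $(h,x,x')$ for which this is positive for all large $N$. The form $h^2-x^2-x'^2$ changes sign along a curved cone, a contradiction.
\end{proof}

\section{The classification}\label{classification}

\begin{theo}\label{regular}
A regular weight $\lambda$ is tame on $G/B$ if and only if $\lambda$ is dominant or antidominant, or $G$ has type $A_2$ or $B_2$.
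\end{theo}

\begin{proof}
Sufficiency has been proved. Let $\lambda$ be neither dominant nor antidominant. It has opposite signs at two adjacent nodes. By \eqref{willems}, the coefficients of a standard Levi subgroup occur among those of $G$. So we may assume that the type is $G_2$, $A_3$, $B_3$ or $C_3$.

Write $\lambda=u\nu$ with $\nu$ dominant. Since $u\ne1,w_0$, there are adjacent nodes $j,j'$ with $u\alpha_j>0>u\alpha_{j'}$. The positive coroots $u\alpha_j^\vee$ and $-u\alpha_{j'}^\vee$ have positive inner product, so their supports share a node $i$. Then $u^{-1}\omega_i$ has opposite signs at $j$ and $j'$.

We have $(\kappa_1,\kappa_2,\kappa_3)=(1,2,1)$ in type $A_3$, and $(3,5,4)$ in types $B_3$ and $C_3$. Adjacent nodes have different values, so Proposition~\ref{divisor} applies in all four types.
\end{proof}

\begin{lemm}\label{minor}
Tameness of a flag variety is preserved by erasing a mark. It is also preserved by contracting a simple edge of the Dynkin diagram, where the new node is marked if one of the two ends was.
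\end{lemm}

\begin{proof}
The first statement follows by pull-back. For the second, let $\alpha,\alpha'$ be the ends of the edge. The root $\alpha+\alpha'$ and the other simple roots form a base of the system of roots in their span, and its diagram is the contracted one. Some $y\in W$ maps this base to the simple roots of a standard Levi subgroup $M$ \cite[VI, \S1.7]{Bo}.

Let $y_0$ be the minimal element of $W_MyW_P$. The weights $y\rho_P$ and $y_0\rho_P$ are $M$-dominant and $W_M$-conjugate, so $y_0\in yW_P$. For $x\in W_M$ and $\lambda\in\Lambda_P$ we have
$$D_{xy_0}e^\lambda=D_x\,e^{y\lambda}D_{y_0}+\sum_{z<y_0}D_x\,q^\lambda_{y_0,z}D_z .$$
The last sum involves only operators $D_{z'}$ with $z'\in W_Mz$, and these elements lie outside $W_MyW_P$. So for $x,x'\in W_M$, the coefficient $q^\lambda_{xy,x'y}$ of $G/P$ equals the coefficient $q^{y\lambda}_{x,x'}$ of the flag variety of $M$ with the contracted marks. Choosing one old mark above each new mark lifts all line bundles of this variety linearly to $\Lambda_P$.
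\end{proof}

\begin{theo}\label{class}
A flag variety $G/P$ is tame if and only if $P$ is maximal or $G/P$ is one of $\Fl(1,2;n)$, $\Fl(1,n-1;n)$, $\Fl(n-2,n-1;n)$ and $Sp_4/B$.
\end{theo}

\begin{proof}
By Theorem~\ref{tamecases} it remains to treat a diagram outside the list with at least two marks. We reduce it by Lemma~\ref{minor}.

Type $G_2$ is covered by Theorem~\ref{regular}. So is type $A$ with at least three marks, which reduces to $SL_4/B$. In type $A$ with two marks, at least two of the three blocks of the Levi subgroup have size at least two. This reduces to blocks of sizes $1,2,2$ in some order.

In the other types, keep two marks and never contract an edge joining them. A diagram with a double edge then reduces to $B_3$ or $C_3$, and a diagram with a branch node reduces to $D_4$.

Up to diagram automorphisms, we are left with Proposition~\ref{D4} and the cases below. Weights are written in the basis $(\epsilon_m)$, and $\omega$ is given up to a positive factor.
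$$\begin{array}{l|c|c|c|c|c|l}
\text{type}&\text{marks}&\lambda&i&\nu&\omega&\\ \hline
A_4&1,3&(2,0,0,1,1)&3&(2,1,1,0,0)&(1,0,0,1,1)&\kappa_1=1,\ \kappa_3=2\\
A_4&2,3&(1,1,2,0,0)&2&(2,1,1,0,0)&(0,1,1,0,0)&\kappa_1=1,\ \kappa_3=2\\
B_3,C_3&1,2&(1,2,0)&1&(2,1,0)&(0,1,0)&\kappa_1=3,\ \kappa_2=4\\
B_3,C_3&1,3&(-2,1,1)&3&(2,1,1)&(-1,1,1)&\kappa_1=2,\ \kappa_3=3\\
B_3,C_3&2,3&(1,1,2)&2&(2,1,1)&(0,1,1)&\kappa_1=2,\ \kappa_3=3\\
D_4&1,2&(1,2,0,0)&1&(2,1,0,0)&(0,1,0,0)&\kappa_1=4,\ \kappa_2=5
\end{array}$$
In each row $\omega$ has opposite signs at the two nodes of the last column, so Proposition~\ref{divisor} applies.
\end{proof}

\section{Squares of minuscule line bundles}\label{permanent}

By Corollary~\ref{cor}, the coefficients of $GL_n/B$ are single signed monomials or zero for $\lambda\in\{0,1\}^n$. Doubling the weight changes this completely.

\begin{theo}\label{per}
From a square matrix $A$ with entries $0,\pm1$ one can compute in polynomial time $w,v\in S_n$, $\lambda\in\{0,2\}^n$ and $\mu\in\{0,1\}^n$ such that $|c_{w,v}(\lambda,\mu)|=|\per A|$.
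\end{theo}

\begin{proof}
We may assume that $A$ has no zero row or column. Form a graph with a vertex for each row $p$ and each column $p'$. Join them by an edge if $a_{pp'}=-1$, and by a path of length two if $a_{pp'}=1$. Let $m_p$ be the degree of a vertex $p$. Put $r_p=m_p-1$ for the columns and $r_p=1$ for all other vertices.

Consider the graph polynomial $\prod(z_p-z_{p'})$ of \cite{AT}, with one factor for each edge. The coefficient of $z$ in $(z_p-z)(z-z_{p'})$ is $z_p+z_{p'}$. Extracting the middle variables thus leaves $\pm\prod_{a_{pp'}\ne0}(z_{p'}+a_{pp'}z_p)$. Hence the coefficient of $\prod z_p^{r_p}$ is $\pm\per A$. We realize it as a Chevalley coefficient.

Let $e_r$ be the elementary symmetric polynomial, $r\ge1$, and put $g_i=e_r(x_1,\dots,x_{m+1})-e_r(x_1,\dots,x_{i-1})$. Since $g_{i+1}=g_i-x_ie_{r-1}(x_1,\dots,x_{i-1})$, we have $T_i(x_{i+1}g_{i+1})=-x_ig_i$. So
$$T_1\cdots T_m\big(e_{r-1}(x_1,\dots,x_m)\,x_{m+1}^2\big)=(-1)^mx_1\,e_r(x_1,\dots,x_{m+1}).$$
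Let $T_{r,m}$ be the product of the $T_i$ along the reduced word $(s_r\cdots s_{r+m-1})\cdots(s_1\cdots s_m)$. By induction on $r\ge0$, the coefficient of $x_1\cdots x_r$ in $T_{r,m}(x_{m+1}^2\cdots x_{m+r}^2)$ is
\begin{equation}\label{block}
(-1)^{rm}e_r(x_{r+1},\dots,x_{r+m}).
\end{equation}

Cut $[1,n]$ into consecutive blocks of sizes $r_p+m_p$. On the block of $p$, let $\lambda$ be $(0^{m_p},2^{r_p})$, and let $y$ be given by the word of $T_{r_p,m_p}$. Number the edges, and label the last $m_p$ positions of the block by the edges at $p$ in increasing order.

Put $R=\sum r_p$. Let $v$ send the unlabelled positions to $1,\dots,R$, and the two positions labelled $j$ to $R+2j-1$ and $R+2j$, preserving the order in each case. Put $u=\prod_js_{R+2j-1}$ and $w=uvy$.

The permutation $v$ is increasing on each block. Both $v^{-1}$ and $(vy)^{-1}$ are increasing on each pair $\{R+2j-1,R+2j\}$. So $l(w)=l(u)+l(v)+l(y)$. A subword that keeps a letter of $u$ or of $y$ has a left or right descent that $v$ lacks. Hence \eqref{willems} has a single term:
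$$q^\lambda_{w,v}=T_u\,v\,T_y(x^\lambda).$$

Take $\mu=(1^R,1,0,1,0,\dots,1,0)$. By \eqref{block}, extracting the first $R$ variables leaves, up to sign, the product over $p$ of $e_{r_p}$ in the labelled variables of the block of $p$. On a pair of variables, $T_i$ sends $1,x_i,x_{i+1},x_ix_{i+1}$ to $0,x_i,-x_i,0$. So each edge chooses one of its ends, with the sign it has in the graph polynomial, and each vertex $p$ is chosen $r_p$ times.
\end{proof}

A cancellation-free rule whose terms have polynomial size and can be recognized in polynomial time puts $|c_{w,v}(\lambda,\mu)|$ in the class $\#\mathsf P$. We exclude this by the strategy of Ikenmeyer, Pak and Panova \cite{IPP}.

\begin{coro}\label{collapse}
If $|c_{w,v}(\lambda,\mu)|$, restricted to $\lambda\in\{0,2\}^n$, is in $\#\mathsf P$, then the polynomial hierarchy collapses to $\Sigma_2^p$.
\end{coro}

\begin{proof}
By Theorem~\ref{per}, the nonvanishing of a permanent with entries $0,\pm1$ would be in $\mathsf{NP}$. This extends to integer entries. Indeed, an arc of weight $a$ can be replaced by an acyclic network of size $O(1+\log|a|)$ with arc weights $\pm1$ and total path weight $a$, with a loop at each new vertex.

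Let $A$ be a $0/1$ matrix. After finding a perfect matching, we may assume that its diagonal entries are $1$. Let $A_k$ be its leading principal submatrices, and $E_{kk}$ the matrix units. Guess the positive integers $a_k=\per A_k$, with $a_0=1$. They are verified successively by the conditions $\per(a_{k-1}A_k-a_kE_{kk})=0$. Valiant's theorem \cite{Va} then gives $\mathsf P^{\#\mathsf P}\subset\Sigma_2^p$, and Toda's theorem \cite{To} gives the collapse.
\end{proof}

\section{Ordinary $K$-theory}\label{ordinary}

Let $ev:R[H]\to\Z$ send every $e^\mu$ to $1$. By Theorem~\ref{main}, the ordinary Chevalley coefficient $ev(q^\lambda_{w,v})$ is the signed number of $\lambda$-paths from $w$ to $v$.

\begin{theo}
The functions $\lambda\mapsto ev(q^\lambda_{w,v})$ of $G/B$ are all tame if and only if $G$ has type $A_1$ or $A_2$.
\end{theo}

\begin{proof}
In these two types each coefficient is zero, or the Euler characteristic of a line bundle on a point, a line, a ruled surface or $G/B$. It is therefore an integer-valued product of rational affine forms. On suitable congruence classes the denominator can be shared among the factors, so the product is tame.

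Every other connected diagram contains $B_2$, $G_2$ or $A_3$. Let $F(\lambda)=\prod_{\beta\in\Delta_+}\lambda_\beta/\rho_\beta$. For a Schubert divisor and $v=1$, the coefficient is $F(\lambda)-F(\lambda-\omega_i)$. Its leading form is the derivative of $F$ along $\omega_i$.

In rank two with $m$ positive roots, $F$ is proportional to $\operatorname{Im}z^m$, where the real axis is $\R\omega_i$. The derivative changes sign at the slope $\tan\frac{\pi}{m-1}$. Rational lines have slopes in $\Q$ for $B_2$ and in $\Q\sqrt3$ for $G_2$, whereas $\tan\frac\pi3\notin\Q$ and $\tan^2\frac\pi5\notin\Q$. In type $A_3$, the derivative along $\omega_1$ has the simple factor $e_2(\lambda_1-\lambda_2,\lambda_1-\lambda_3,\lambda_1-\lambda_4)$, which is a nondegenerate indefinite quadratic form. Lemma~\ref{pres}$(ii)$ excludes tameness in all three cases.
\end{proof}

\end{document}
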